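\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tp}{^{\mathsf T}}
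\newcommand{\jb}[1]{\langle #1\rangle}
\title{Instantaneous Motion and Optimal Gevrey Regularization\\
for the CBO Equation with Measurable Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the consensus point of the isotropic consensus-based
optimization equation either never moves, or moves from the start and
rests on no time interval. In the second case the solution is smooth at
all positive times. Its Gevrey index near a given time is exactly $1+j$,
where $j$ is the order of the first nonzero derivative of the consensus
point. In particular, the index is $2$ on an open dense set of times.
These results hold for every locally bounded Borel objective that is
bounded below and every initial law with a first moment. In this
generality we also prove global existence. The solution is unique if the
objective is continuous or the initial law has a density, and an example
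shows that uniqueness can fail otherwise.
\end{abstract}

\tableofcontents

\section{Introduction, main results and assumptions}

Let $d\geq1$ and $\lambda,\sigma,\alpha>0$. Given an objective
$f:\R^d\to\R$, put $w=e^{-\alpha f}$. Consensus-based optimization (CBO)
is described in the mean-field limit by
\begin{equation}\label{eq:cbo}
\partial_t\rho=\lambda\divv((v-m(t))\rho)
 +\frac{\sigma^2}{2}\Delta(|v-m(t)|^2\rho),
\qquad m(t)=\M(\rho_t),
\end{equation}
where $\M=A/B$, $A(\mu)=\int vw\dd\mu$ and $B(\mu)=\int w\dd\mu$.

The method goes back to Pinnau, Totzeck, Tse and Martin \cite{PTTM}; see
\cite{CCTT,FKR} for its convergence theory. Since the diffusion in
\eqref{eq:cbo} vanishes at $v=m(t)$, a singular initial measure need not
become smooth. The closest result to ours is due to Sun
\cite[Theorem~1.2]{Sun}, who found that motion of $m$ removes this
obstruction. Assume that $w$ is $C^2$, that $w$ and its first two
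derivatives decay faster than every power, and that $\rho_0$ has a fourth
moment. Let $t_c$ be the end of the initial interval on which $m$ is
constant. Sun proves that there is a unique global solution and that $m$
and $\rho$ are $C^\infty$ after $t_c$. The theorem allows a positive
waiting time $t_c$, at which only finitely many time derivatives are
obtained, and it allows $m$ to stop later. That $t_c=0$ for generic data
is stated as an expectation in \cite[Remark~1.3]{Sun}.

Our first aim is to show that neither waiting nor stopping can occur.
Our second aim is to find the exact amount of smoothing. Our third aim is
to dispense with derivatives of $f$, which the algorithm never uses, and
with growth of $f$ at infinity.

\begin{definition}[Gevrey bounds and order of motion]
Let $s\geq1$. We say that $\rho$ is \emph{bounded in $\G^s$} on a set $I$
of times if, for some $C,c>0$,
\[
|\widehat\rho_t(\xi)|\leq C\exp(-c|\xi|^{1/s})
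\qquad(t\in I,\ \xi\in\R^d).
\]
For $I=\{t\}$ we write $\rho_t\in\G^s$. If $m$ is smooth near $t$, put
$j(t)=\inf\{j\geq1:m^{(j)}(t)\neq0\}$, with $\inf\emptyset=\infty$.
\end{definition}
A $\G^s$ bound gives
$\|\partial^\beta\rho_t\|_\infty\leq C^{|\beta|+1}(\beta!)^s$ by Fourier
inversion. Assumption~\ref{ass:main} below holds, for example, when $f$
is Borel, locally bounded and bounded below, and $\rho_0$ has a first
moment.

\begin{theorem}[Well-posedness, dichotomy and optimal regularization]
\label{thm:main}
Let Assumption~\ref{ass:main} hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Global well-posedness.} There is a global weak solution with
initial value $\rho_0$. If $\rho_0$-almost every point is a Lebesgue
point of $f$, the solution is unique and $m$ is continuous at $t=0$. This
condition holds if $f$ is continuous, and also if $\rho_0$ has a density.
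\item \emph{Dichotomy.} Every global weak solution is of one of two types.
\begin{enumerate}[leftmargin=9mm]
\item[\textup{(S)}] The trajectory $m$ equals a constant $c$ on
$(0,\infty)$, and $\rho$ is smooth on
$(\R^d\setminus\{c\})\times(0,\infty)$.
\item[\textup{(M)}] The trajectory $m$ is constant on no interval of
positive length. Moreover, $m\in C^\infty((0,\infty);\R^d)$ and
$\rho\in C^\infty((0,\infty);H^k(\R^d))$ for every $k$.
\end{enumerate}
\item \emph{The exact Gevrey index.} In case \textup{(M)}, for every
$t_0>0$ and $s\geq1$,
\begin{equation}\label{eq:index}
\rho\text{ is bounded in $\G^s$ on a neighborhood of $t_0$}
\quad\Longleftrightarrow\quad s\geq1+j(t_0).
\end{equation}
In particular, $\rho_t\in\G^2$ on the open dense set $\{m'\neq0\}$.
For almost every $t>0$, there is no $s<2$ with $\rho_t\in\G^s$.
\end{enumerate}
\end{theorem}

Thus $t_c$ is either $0$ or $\infty$, and the interior transition in
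\cite[Theorem~1.2(iii)]{Sun} never takes place. In case (S),
singularities at $c$ can persist \cite[Appendix~B]{Sun}. Note that
\eqref{eq:index} holds for each individual solution and in every
dimension, however smooth $f$ and $\rho_0$ may be.

\paragraph{Weak solutions for rough objectives.}
The well-posedness results of Carrillo--Choi--Totzeck--Tse \cite{CCTT},
Gerber--Hoffmann--Vaes \cite{GHV} and Baldi \cite{Baldi} concern locally
Lipschitz objectives that are bounded or have matching polynomial upper
and lower bounds. They require at least two moments. Sun \cite{Sun}
admits slower growth, and Hong--Liu--Stannat \cite{HLS} treat CBO within
a general theory for locally Lipschitz dependence on the law. For a Borel
objective, $\M$ is not even continuous in a Wasserstein metric. We use
instead that the transition law from $x$ has a smooth density on the
scale $\|x-m\|_{L^2(0,t)}$, uniformly over all trajectories $m$.
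Uniqueness then follows from a logarithmic inequality in the spirit of
Nagumo's criterion for ordinary differential equations. To exclude
blow-up, we find infinitely many dyadic scales, each of which takes
$\|m\|_{L^2(0,t)}$ a fixed minimal time to cross.

\paragraph{Analyticity and backward uniqueness.}
With a frozen center, the dynamics is a Brownian motion with drift on the
cylinder $\R\times S^{d-1}$, so its observables are analytic in time.
This rules out a waiting time. To rule out stopping, we project $\rho_t$
onto the subspace that the consensus point observes. We then apply the
logarithmic convexity method of Agmon--Nirenberg \cite{AN} and
Bardos--Tartar \cite{BT} to the projection.

\paragraph{Gevrey estimates.}
Following \cite{Sun}, we work with the Fourier transform centered at
$m(t)$. We write it as an oscillatory expectation over paths in frequency
space. As in Bismut's method \cite{Bismut}, we deform these paths and
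compensate by a Girsanov density. Making the deformation parameter
complex gives the decay. For the converse, too fast a decay forces the
Mellin transform of the spherical mean to vanish, which is impossible for
a measure of mass one.

\begin{remark}[Sharpness and remaining questions]
The condition for uniqueness cannot simply be dropped. For every
$d\geq2$, Appendix~\ref{sec:counter} gives a bounded objective, smooth
outside four points, and an initial law with two global solutions. We do
not know whether this can happen for $d=1$. We also do not know whether
$j(t_0)=\infty$ occurs in case (M). Derivatives of $m$ at $t=0$ are not
considered here; for smooth weights, see \cite[Proposition~2.2]{Sun}.
\end{remark}

\begin{remark}[Related linear equations]
By \cite[Remark~1.4]{Sun}, an affine change of variables turns the wealth
distribution equation and the Kolmogorov--Shiryaev equation into the
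linear form of \eqref{eq:cbo}, with a smooth center of nonzero velocity.
Propositions~\ref{prop:upper} and~\ref{prop:lower} apply to prescribed
centers. Hence every probability solution of these equations has Gevrey
index exactly $2$ near each positive time.
\end{remark}

\paragraph{Related literature.}
Fornasier--Sun \cite{FS} prove propagation of regularity for
\eqref{eq:cbo} from smooth data. H\"ormander's theorem has been extended
to coefficients that are H\"older continuous or measurable in time by
Cattiaux--Mesnager \cite{CM} and Krylov \cite{Krylov}. Those results use
brackets of the diffusion fields, all of which vanish here at $v=m(t)$.
In dimension one, the index $2$ is suggested by the factor $e^{-1/v}$ in
the inverse gamma law of exponential Brownian functionals
\cite{Dufresne}. Nonuniqueness for other McKean--Vlasov equations goes
back to Scheutzow \cite{Scheutzow}. Besides the centered Fourier
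transform, we take three ideas from \cite{Sun}: the use of an affine SDE,
its short-time comparison with a Gaussian after an $L^2$ normalization of
the trajectory, and the bootstrap between $m$ and $\rho$.

\paragraph{Assumptions and solution convention.}
Write $\jb v=(1+|v|^2)^{1/2}$ and $\|h\|_t=\|h\|_{L^2(0,t)}$. Let $\Pp_p$
be the set of probability measures $\mu$ with
$\int\jb v^p\dd\mu<\infty$. We call $x$ a Lebesgue point of $f$ if the
mean of $|f-f(x)|$ over the ball of radius $r$ about $x$ tends to zero
with $r$. Constants $C$ may change between lines and may always depend on
$d,\lambda,\sigma$.

\begin{assumption}[Objective and initial data]\label{ass:main}
The function $f:\R^d\to\R$ is Borel and locally bounded. For some
$p\geq0$, we have $w(v)\leq C\jb v^{p-1}$ and $\rho_0\in\Pp_p$.
\end{assumption}
For $p=1$ the bound on $w$ says that $f$ is bounded below. For the
weights of \cite{Sun} one can take $p=0$, so no moment is needed.
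We fix $N=d+p+2$ and, for $c\in\R^d$, put
\[
L_c\phi=-\lambda(v-c)\cdot\nabla\phi+\frac{\sigma^2}{2}|v-c|^2\Delta\phi,
\qquad g_c(v)=(v-c)w(v).
\]
Thus $\int g_c\dd\mu=B(\mu)(\M(\mu)-c)$.

\begin{definition}[Weak solution]
A weak solution on $[0,T]$ is a narrowly continuous curve of probability
measures, starting at $\rho_0$, with the following properties. The
integrals defining $m(t)=\M(\rho_t)$ converge absolutely for almost every
$t$, we have $\|m\|_T<\infty$, and
$\partial_t\rho=L_{m(t)}^*\rho$ in distributions on $\R^d\times(0,T)$.
A global solution is a solution on every finite interval.
\end{definition}
Under the assumptions of \cite{Sun}, $m$ is automatically continuous, and
this is the notion of solution used there.

\paragraph{Arrangement of the paper.}
Section~\ref{sec:prelim} contains the kernel estimates and the dichotomy.
Section~\ref{sec:gevrey} proves both Gevrey bounds and completes the
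proof of Theorem~\ref{thm:main}. Existence and uniqueness are established
in Appendix~\ref{sec:existence}, and the example of nonuniqueness is in
Appendix~\ref{sec:counter}.

\section{Preliminary regularity and motion of the consensus point}
\label{sec:prelim}

\subsection{The linear equation and its transition law}

Let $\mathfrak e$ consist of the identity matrix $I_d$ and the matrices
$e_ie_j\tp-e_je_i\tp$, $i<j$. Then
\begin{equation}\label{eq:algebra}
\sum_{E\in\mathfrak e}(Ey)(Ey)\tp=|y|^2I_d,\qquad
\sum_{E\in\mathfrak e}E\tp E=dI_d.
\end{equation}
Put $Z_t=\sum_{E\in\mathfrak e}EW^E_t$, with independent scalar Brownian
motions $W^E$. For a prescribed $m\in L^2(0,T)$, the equation
\begin{equation}\label{eq:sde}
\dd X_t=(-\lambda\dd t+\sigma\dd Z_t)(X_t-m(t))
\end{equation}
has a unique strong solution, and its generator is $L_{m(t)}$. We write
$X^x$ when $X_0=x$, and $\rho^m_t$ for the law of $X_t$ when
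$X_0\sim\rho_0$.

We use the superposition principle of \cite[Theorem~1.1]{BRS}. Consider a
narrowly continuous probability solution of a Fokker--Planck equation
whose diffusion matrix $a$ and drift $b$ are locally integrable against
it. If $(\|a\|+|b\cdot v|)\jb v^{-2}$ is integrable against it on
$\R^d\times(0,T)$, then it is the curve of marginals of a solution of the
martingale problem. For $L_{m(t)}$ this expression is at most
$C(1+|m(t)|^2)$. By uniqueness for \eqref{eq:sde}, weak solutions of
\eqref{eq:cbo} are therefore exactly the curves $\rho^m$ with
$m(t)=\M(\rho^m_t)$ almost everywhere.

Let $G_{s,t}$ be the fundamental matrix of \eqref{eq:sde} with $m=0$.
It\^o's formula and \eqref{eq:algebra} give
\begin{equation}\label{eq:similarity}
G_{s,t}\tp G_{s,t}=e^{2\ell_{s,t}}I_d,\qquad
\ell_{s,t}=\sigma(W^{I_d}_t-W^{I_d}_s)+b_0(t-s),\qquad
b_0=\tfrac{(d-2)\sigma^2}{2}-\lambda.
\end{equation}
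So the flow consists of similarities, which is the reason for our choice
of noise. For $h\in L^2(0,T)$, let $U(h)$ solve
$\dd U=(-\lambda\dd t+\sigma\dd Z)(U+h)$ with $U_0=0$. It is linear in
$h$. The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give,
for $t\leq T$ and $r>0$,
\begin{equation}\label{eq:moments}
X^x_t=x+U_t(x-m),\qquad
\E\sup_{s\leq t}|U_s(h)|^r\leq C_{r,T}\|h\|_t^r.
\end{equation}

\begin{lemma}[Normalized kernels]\label{lem:kernel}
Let $0<t\leq T$ and $\|h\|_t=\|k\|_t=1$. The law of $U_t(h)$ and the
vector measure $\E[U_t(k);U_t(h)\in\mathrm dz]$ have densities $q$ and
$\mathbf q$. These lie in a bounded subset of Schwartz space that depends
only on $d,\lambda,\sigma,T$. As $t\to0$, the density $q$ converges in
$L^1\cap L^\infty$ to the centered Gaussian density with covariance
$\sigma^2I_d$, uniformly in $h$.
\end{lemma}

\begin{proof}
Take first $h,k$ continuous, and write $U=U(h)$ and $Y=U+h$. By
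\cite[Theorems~2.2.1 and~2.2.2]{Nualart}, $U_t$ has Malliavin derivatives
of all orders, and $D^E_sU_t=\sigma G_{s,t}EY_s$ for $s\leq t$. Viewed as
a Hilbert-space-valued process, the $n$th derivative satisfies
\[
D^nU_s=S^n_s+\int_0^s(-\lambda\dd u+\sigma\dd Z_u)D^nU_u,\qquad
\|S^n_s\|^2=nd\sigma^2\int_0^s\|D^{n-1}Y_u\|^2\dd u.
\]
Here $S^n$ collects the terms in which the latest of the $n$
differentiations falls on $Z$. By \eqref{eq:moments}, all moments of
$\|Y\|_t$ are bounded. Induction on $n$, using BDG and Gronwall, bounds
all moments of $\sup_{s\leq t}\|D^nU_s\|$ independently of $h$ and $t$.
The same applies to $U(k)$.

By \eqref{eq:algebra} and \eqref{eq:similarity}, the Malliavin matrix of
$U_t$ is $\sigma^2\int_0^te^{2\ell_{s,t}}|Y_s|^2\dd s\,I_d$.
On the event $\|Y\|_t\leq\varepsilon\leq1/2$ we have $\|U\|_t\geq1/2$,
so $\sup_{s\leq t}|U_s|\geq1/(2\sqrt T)$. On the same event, the drift
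part of $U$ is at most $\lambda\sqrt T\varepsilon$, and each component of
its martingale part has quadratic variation at most
$\sigma^2\varepsilon^2$. The exponential martingale inequality yields
\[
\PP(\|Y\|_t\leq\varepsilon)\leq2d\,e^{-c_T/\varepsilon^2}
\qquad(0<\varepsilon\leq\varepsilon_T).
\]
Since $\sup_{s\leq t}|\ell_{s,t}|$ has all exponential moments, the
inverse Malliavin matrix has uniformly bounded moments of all orders.
Integration by parts \cite[Proposition~2.1.4]{Nualart} now gives
\[
|\xi^\beta\,\E[P(U_t(h),U_t(k))e^{-i\xi\cdot U_t(h)}]|\leq C_{\beta,P,T}
\]
for every multi-index $\beta$ and polynomial $P$. By \eqref{eq:moments}
this bound extends to $h,k\in L^2$. It bounds the Fourier transforms of
both measures in Schwartz space.

Finally, \eqref{eq:moments} shows that $U_t(h)$ differs from
$\sigma\int_0^t\dd Z_s\,h(s)$ by $O(\sqrt t)$ in $L^2(\PP)$. The latter
variable is centered Gaussian with covariance $\sigma^2I_d$. Dominated
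convergence of the characteristic functions gives convergence in
$L^\infty$, and the uniform decay of $q$ gives it in $L^1$.
\end{proof}

Put $r_x=\|x-m\|_t$. If $r_x=0$, then $X^x_t=x$. Otherwise, $X^x_t$ has
the density
\begin{equation}\label{eq:density}
r_x^{-d}q((v-x)/r_x),\qquad\text{with $q$ as in Lemma~\ref{lem:kernel}}.
\end{equation}
For a Borel function $g$ with $|g|\leq C\jb v^p$, define
\[
\osc(g;x,R)=\sup_{0<r\leq2R}\int|g(x+rz)-g(x)|\jb z^{-N}\dd z.
\]

\begin{lemma}[Dependence on the trajectory]\label{lem:stability}
Let $X^x,\widetilde X^x$ correspond to $m,\widetilde m$. For $t\leq T$,
suppose $D=\|m-\widetilde m\|_t>0$, and put $R_x=(r_x^2+D^2)^{1/2}$. Then
\[
|\E g(\widetilde X^x_t)-\E g(X^x_t)|\leq C_{T,p}\frac{D}{R_x}\osc(g;x,R_x).
\]
\end{lemma}

\begin{proof}
If $D\geq r_x/2$, then $D/R_x\geq1/\sqrt5$. It suffices to compare each
expectation with $g(x)$ by \eqref{eq:density}, since both scales are at
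most $2R_x$. If $D<r_x/2$, set $h_\theta=x-m+\theta(m-\widetilde m)$.
Then $r_\theta:=\|h_\theta\|_t\in[R_x/3,2R_x]$ for $0\leq\theta\leq1$.
For $g\in C_c^\infty$, differentiate $\E g(x+U_t(h_\theta))$ in $\theta$.
Lemma~\ref{lem:kernel}, with $h=h_\theta/r_\theta$ and
$k=(m-\widetilde m)/D$, gives
\[
\E g(\widetilde X^x_t)-\E g(X^x_t)
=-\int_0^1\frac D{r_\theta}\int g(x+r_\theta z)
 \divv\mathbf q_\theta(z)\dd z\dd\theta.
\]
This is an identity between signed measures with all moments, so it holds
for the given $g$. Since $\int\divv\mathbf q_\theta=0$, we may subtract
$g(x)$ under the integral.
\end{proof}

\subsection{Smoothness without derivatives of the objective}

We measure densities against the positive function
\[
\Theta(v)=\int\jb x^{-d}\jb{v/\jb x}^{-N}\dd\rho_0(x).
\]
A change of variables and the inequality
$\jb x\jb{v/\jb x}\geq\jb v$ show that
\begin{equation}\label{eq:theta}
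\Theta\leq1,\qquad\int\jb v^p\Theta\dd v<\infty,\qquad
|\partial^\beta\Theta|\leq C_\beta\jb v^{-|\beta|}\Theta.
\end{equation}
Let $\Y$ be the Fr\'echet space of smooth functions $y$ for which all
seminorms $\sup\jb v^{|\beta|}|\partial^\beta y|/\Theta$ are finite. It
embeds in every $H^k$, and $A,B$ are continuous linear maps on it.
Moreover, $L_c^*$ is a polynomial in $c$ whose coefficients are
continuous operators on $\Y$.

\begin{lemma}\label{lem:apriori}
Let $\|m\|_T\leq K$ and $0<t\leq T$. The following bounds depend on $m$
only through $K$ and the quantities named.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The numbers $\int\jb v^p\dd\rho^m_t$, $B(\rho^m_t)^{\pm1}$ and
$|\M(\rho^m_t)|$ are bounded.
\item For $c\in\R^d$, we have
$|\int g_c\dd(\rho^m_t-\rho^c_t)|\leq C_ct^{-1/2}\|m-c\|_t$.
\item If $\min_x\|x-m\|_\tau\geq\delta>0$, then $\rho^m$ is bounded in
$\Y$ on $[\tau,T]$, in terms of $\tau,\delta$. If $m$ is bounded, then
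$\rho^m$ is also Lipschitz there in each seminorm, in terms of
$\tau,\delta,\|m\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:moments}, the $p$th moment is bounded and some fixed
ball has $\rho^m_t$-mass at least $1/4$. On this ball $w$ has a positive
lower bound.

(b) Apply Lemma~\ref{lem:stability} with the constant $c$ as first
trajectory, so that $|x-c|\sqrt t\leq R_x\leq C\jb x$. If $|x-c|\leq1$,
then $\osc(g_c;x,R_x)\leq C(|x-c|+R_x)\leq CR_x/\sqrt t$. If $|x-c|>1$,
then $\osc(g_c;x,R_x)\leq C\jb x^p$ and $R_x\geq\sqrt t$. Integrate
against $\rho_0$.

(c) For $t\in[\tau,T]$ we have
$\max\{\delta,|x|\sqrt\tau-K\}\leq r_x\leq|x|\sqrt T+K$. Thus $r_x$ is
comparable to $\jb x$, and \eqref{eq:density} gives
\[
|\partial^\beta\rho^m_t(v)|
\leq C\int\jb x^{-d-|\beta|}\jb{v/\jb x}^{-N-|\beta|}\dd\rho_0(x)
\leq C\jb v^{-|\beta|}\Theta(v).
\]
The identity $\rho^m_t-\rho^m_s=\int_s^tL_{m(u)}^*\rho^m_u\dd u$
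therefore holds pointwise, together with all its spatial derivatives.
This gives the Lipschitz bound.
\end{proof}

By (a), the consensus point of a weak solution is defined at every time
and is locally bounded.

\begin{proposition}[Smoothing]\label{prop:smooth}
Let $\rho$ be a global solution such that $m$ is not almost everywhere
constant on any interval $(0,t)$. Then $m\in C^\infty(0,\infty)$ and
$\rho\in C^\infty((0,\infty);\Y)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:apriori}(c) gives $\rho\in C((0,\infty);\Y)$. If $\rho$ is
$C^k$ with values in $\Y$, then $m=A(\rho)/B(\rho)$ is $C^k$, and so is
$L_m^*\rho$. The equation shows that $\rho$ is $C^{k+1}$.
\end{proof}

\subsection{The consensus point neither waits nor stops}

\begin{proposition}[No waiting time]\label{prop:wait}
If a global solution has $m=c$ almost everywhere on $(0,t_1)$ for some
$t_1>0$, then $m(t)=c$ for all $t>0$.
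\end{proposition}

\begin{proof}
Translate so that $c=0$. In the coordinates $v=e^s\theta$,
$\theta\in S^{d-1}$, we have
$L_0=\frac{\sigma^2}2(\partial_s^2+\Delta_\theta)+b_0\partial_s$, where
$\Delta_\theta=0$ if $d=1$. For the frozen process and $x\neq0$ it
follows that
\[
\E g_0(X^x_t)=\int_\R
\frac{e^{-(s-b_0t)^2/(2\sigma^2t)}}{\sqrt{2\pi\sigma^2t}}
\Big[e^{\sigma^2t\Delta_\theta/2}g_0(|x|e^s\,\cdot\,)\Big](x/|x|)\dd s.
\]
By its eigenfunction expansion, the spherical heat kernel is holomorphic
in $\re t>0$ and bounded locally uniformly in $t$. Hence the right side
is holomorphic there, and locally bounded by $C\jb x^p$. The point $x=0$
contributes zero. Consequently $t\mapsto\int g_0\dd\rho^c_t$ is real
analytic on $(0,\infty)$. It vanishes almost everywhere on $(0,t_1)$, so
it vanishes identically. Lemma~\ref{lem:apriori}(a),(b) now gives
\[
|m(t)|\leq C\Big|\int g_0\dd(\rho_t-\rho^c_t)\Big|
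\leq Ct^{-1/2}\|m\|_t\qquad(0<t\leq T).
\]
Gronwall's inequality for $\|m\|_t^2$, started at $t_1$, finishes the
proof.
\end{proof}

\begin{proposition}[No stopping]\label{prop:stop}
In the situation of Proposition~\ref{prop:smooth}, $m$ is constant on no
interval of positive length.
\end{proposition}

\begin{proof}
After a translation, suppose that $m=0$ on $[t_1,t_2]$, where
$0<t_1<t_2$. Choose $t_0\in(0,t_1)$ with $m(t_0)\neq0$.

\emph{Step 1: a Hilbert space adapted to the data.}
Put $\vartheta=\jb v^{-p}\Theta$ and $H=L^2(\vartheta\dd v)$, with inner
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. By \eqref{eq:theta},
$\jb v^p\in H$, and hence $v_iw\in H$. Set
\[
\mathfrak s(\phi,\psi)=\frac{\sigma^2}2\int|v|^2
 \nabla\phi\cdot\nabla\psi\,\vartheta\dd v,\qquad
\mathfrak a(\phi,\psi)=\mathfrak s(\phi,\psi)+(b\cdot\nabla\phi,\psi),
\]
where $b=(\lambda+\sigma^2)v+\frac{\sigma^2}2|v|^2\nabla\log\vartheta$.
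Then $\mathfrak a(\phi,\psi)=-(L_0\phi,\psi)$ for test functions, and
\begin{equation}\label{eq:drift}
|b|\leq C|v|,\qquad|\divv(\vartheta b)|\leq C\vartheta.
\end{equation}
Let $V\subset H$ be the completion of $C_c^\infty(\R^d\setminus\{0\})$
for the squared norm $\|\phi\|^2+\mathfrak s(\phi,\phi)$. The form
$\mathfrak a$ is bounded on $V$, and $\mathfrak a+\kappa$ is coercive for
a large $\kappa$. It therefore defines an analytic semigroup $S_\tau$ on
$H$, whose generator satisfies
$(\mathcal L\phi,\psi)=-\mathfrak a(\phi,\psi)$.

For $y\in\Y$, the function $\psi=y/\vartheta$ satisfies
$|\psi|+|v||\nabla\psi|\leq C\jb v^p$. Cutoffs in $\log|v|$ show that
$\psi\in V$. The identity $-\mathfrak a(\phi,\psi)=\int\phi L_0^*y$
extends from test functions to all $\phi\in V$. Thus
\begin{equation}\label{eq:duality}
\int(\mathcal L\phi)y\dd v=\int\phi L_0^*y\dd v
\qquad(\phi\in D(\mathcal L),\ y\in\Y).
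\end{equation}

\emph{Step 2: the observed part of the solution.}
Let $\mathcal D$ be the linear span of the functions
$\mathcal L^kS_\tau(v_iw)$, with $k\geq0$, $\tau>0$ and $1\leq i\leq d$.
Let $H_0$ and $V_0$ be its closures in $H$ and $V$, and let $\Pi$ be the
orthogonal projection of $H$ onto $H_0$. The curves
\[
u(t)=\Pi(\rho_t/\vartheta),\qquad
r(t)=\Pi\big((L_{m(t)}^*-L_0^*)\rho_t/\vartheta\big)
\]
are smooth in $H_0$. Since $v_iw\in H_0$, we have
$B(\rho_t)m_i(t)=(u(t),v_iw)$. On $[t_0,t_1]$ this gives
\begin{equation}\label{eq:observed}
(u',\phi)=(u,\mathcal L\phi)+(r,\phi)\quad(\phi\in\mathcal D),
\qquad\|r\|\leq C|m|\leq C\|u\|.
\end{equation}
In particular $u(t_0)\neq0$. For $0<\tau<t_2-t_1$, the function
$s\mapsto\int S_{t_1+\tau-s}(v_iw)\dd\rho_s$ is constant on
$[t_1,t_1+\tau]$ by \eqref{eq:duality}, and it vanishes at the right
endpoint. Analyticity gives $\int S_\tau(v_iw)\dd\rho_{t_1}=0$ for all
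$\tau>0$. Differentiating in $\tau$, we obtain $u(t_1)=0$.

We next check that $u$ is smooth with values in $V_0$. The Lax--Milgram
theorem gives a smooth curve $\widetilde u$ in $V_0$ with
\[
\mathfrak a(\phi,\widetilde u)+\kappa(\phi,\widetilde u)
=(\phi,\kappa u-u'+r)\qquad(\phi\in V_0).
\]
By \eqref{eq:observed}, $\widetilde u-u\in H_0$ is orthogonal to
$(\kappa-\mathcal L)\mathcal D$. Every $\phi\in\mathcal D$ equals
$\int_0^\infty e^{-\kappa\tau}(\kappa-\mathcal L)S_\tau\phi\dd\tau$, and
$S_\tau\phi\in\mathcal D$. Hence $\widetilde u=u$. Integrating
$(b\cdot\nabla\phi,u)$ by parts and using \eqref{eq:drift}, we find
$\zeta(t)\in H_0$ such that
\[
(u',\phi)+\mathfrak s(u,\phi)=(\zeta,\phi)\quad(\phi\in V_0),\qquad
\|\zeta\|^2\leq C\big(\|u\|^2+\mathfrak s(u,u)\big).
\]

\emph{Step 3: logarithmic convexity.}
While $u\neq0$, put $\Lambda=\mathfrak s(u,u)/\|u\|^2$ and
$\eta=\zeta-u'-\Lambda u$. Testing with $u$ gives $(\eta,u)=0$. Testing
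with $u'$ then gives
\[
\Lambda'=\frac{2(\eta,u')}{\|u\|^2}
=\frac{2(\eta,\zeta)-2\|\eta\|^2}{\|u\|^2}
\leq\frac{\|\zeta\|^2}{2\|u\|^2}\leq C(1+\Lambda).
\]
So $\Lambda$ is bounded from $t_0$ up to the first zero of $u$ in
$(t_0,t_1]$. On that interval
$(\log\|u\|)'=-\Lambda+(\zeta,u)/\|u\|^2\geq-C(1+\Lambda)$ is bounded
below. This prevents $u$ from reaching zero, a contradiction.
\end{proof}

\section{Gevrey estimates and the proof of Theorem~\ref{thm:main}}
\label{sec:gevrey}

Until Section~\ref{sec:completion}, $\rho_0$ is any probability measure,
$m\in L^2_{\rm loc}[0,\infty)\cap C^\infty(0,\infty)$ is prescribed, and
$\rho=\rho^m$. We first derive a path representation of the centered
Fourier transform. We then prove the two implications in
\eqref{eq:index}.

\subsection{The centered Fourier transform}

Put $F(t,\xi)=e^{i\xi\cdot m(t)}\widehat\rho_t(\xi)
=\E e^{-i\xi\cdot(X_t-m(t))}$. The process $X-m$ has generator
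$L_0-m'\cdot\nabla$. Taking the Fourier transform of its forward equation
gives, in distributions,
\begin{equation}\label{eq:fourier}
\partial_tF=\frac{\sigma^2}2|\xi|^2\Delta_\xi F
-\lambda\xi\cdot\nabla_\xi F+i\,m'(t)\cdot\xi\,F;
\end{equation}
compare \cite[Lemma~3.2]{Sun}. For $0<\tau<t$, variation of constants
yields
\[
X_t-m(t)=G_{t-\tau,t}(X_{t-\tau}-m(t-\tau))
-\int_0^\tau G_{t-u,t}\,m'(t-u)\dd u.
\]
The matrices $G$ are limits of Euler products of independent factors
$(1-\lambda\Delta t)I_d+\sigma\Delta Z$. Transposition reverses their
order and preserves the law of each factor. Hence
$(G_{t-u,t}\tp)_{u\leq\tau}$ has the law of $(G_{0,u})_{u\leq\tau}$. It
is also independent of $X_{t-\tau}$. Therefore
\begin{equation}\label{eq:path}
F(t,\xi)=\E\Big[F(t-\tau,\Xi_\tau)
\exp\Big(i\int_0^\tau m'(t-u)\cdot\Xi_u\dd u\Big)\Big],
\end{equation}
where $\Xi$ is the diffusion with generator $L_0$ started at $\xi$. We
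realize it as $\dd\Xi=-\lambda\Xi\dd u+\sigma|\Xi|\dd\mathsf W$, with a
$d$-dimensional Brownian motion $\mathsf W$. By \eqref{eq:similarity},
$|\Xi_\tau|/|\xi|$ is lognormal. Thus
$K_q(t):=\sup_\xi|\xi|^q|F(t,\xi)|$ satisfies
\begin{equation}\label{eq:propagation}
K_q(t)\leq e^{Cq^2\tau}K_q(t-\tau)\qquad(q\geq1).
\end{equation}

\subsection{Decay by a complex deformation of paths}

\begin{proposition}[Gevrey smoothing]\label{prop:upper}
If $t_0>0$ and $m^{(j)}(t_0)\neq0$ for some $j\geq1$, then $\rho$ is
bounded in $\G^{j+1}$ on a neighborhood of $t_0$.
\end{proposition}

\begin{proof}
Let $t$ be close to $t_0$ and let $R=|\xi|$ be large. Put
$\tau=R^{-1/(j+1)}$, so that $R\tau^j=1/\tau$. We must prove
$|F(t,\xi)|\leq Ce^{-c/\tau}$. No constant below depends on $t$ or $\xi$.

\emph{Step 1: a direction of motion.}
Write $b(u)=m'(t-u)$ and $\beta=\max_{[0,\tau]}|b|$. Let $P$ be the
Taylor polynomial of $b$ at zero of degree $j-1$. Its top coefficient is
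bounded away from zero. By scaling and equivalence of norms on
polynomials, we have on $[0,\tau]$
\[
\max|P|\geq c\tau^{j-1},\qquad\tau\max|P'|\leq C\max|P|,\qquad
|b-P|+\tau|b'-P'|\leq C\tau^j.
\]
For small $\tau$ it follows that $\beta\geq\frac12\max|P|$ and
$|b'|\leq C\beta/\tau$. Let $e$ be the unit direction of $b$ at a point
where $|b|=\beta$. There are then a constant $c_1>0$ and an interval
$I\subset[0,\tau]$ such that
\begin{equation}\label{eq:direction}
\beta\geq c_1\tau^{j-1},\qquad|I|=c_1\tau,\qquad
b\cdot e\geq\tfrac9{10}\beta\ \text{ on }I.
\end{equation}
Let $k$ be the symmetric tent function of height one supported on $I$.
With $\omega=\xi/R$, put
\[
E=(e\cdot\omega)I_d+e\omega\tp-\omega e\tp.
\]
Then $E\omega=e$ and $\|E\|\leq1$. For real $z$, the matrix $e^{zE}$ is a
positive multiple of an orthogonal matrix.

\emph{Step 2: real deformations.}
Define
\[
\eta_u=\frac{k'(u)E\Xi_u}{\sigma|\Xi_u|},\qquad
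\mathcal N=\int_0^\tau\eta_u\cdot\mathrm d\mathsf W_u,\qquad
\mathcal V=\int_0^\tau|\eta_u|^2\dd u\leq\frac{C_1}\tau,
\]
and put $\mathcal E(z)=\exp(-z\mathcal N-z^2\mathcal V/2)$. For real $z$,
the process $\Xi^z_u=e^{zk(u)E}\Xi_u$ satisfies
\[
\dd\Xi^z=-\lambda\Xi^z\dd u
+\sigma|\Xi^z|O_u(\mathrm d\mathsf W+z\eta_u\dd u),
\]
where $O_u$ is the orthogonal factor of $e^{zk(u)E}$. By Girsanov's
theorem, the law of $\Xi^z$ under $\mathcal E(z)\dd\PP$ is the law of
$\Xi$ under $\PP$. Also $\Xi^z_\tau=\Xi_\tau$. Hence \eqref{eq:path}
becomes
\begin{equation}\label{eq:deformed}
F(t,\xi)=\E\big[F(t-\tau,\Xi_\tau)e^{iS(z)}\mathcal E(z)\big],\qquad
S(z)=\int_0^\tau b(u)\cdot e^{zk(u)E}\Xi_u\dd u,
\end{equation}
for every real $z$.

Let $\Omega=\{\sup_{u\leq\tau}|\Xi_u-\xi|\leq R/10\}$. Up to the exit
from this ball, the drift part of $\Xi$ is $O(R\tau)$ and its quadratic
variation is $O(R^2\tau)$. The exponential martingale inequality gives
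$\PP(\Omega^c)\leq Ce^{-c_2/\tau}$. The function
\[
\mathcal H(z)=\E\big[\mathbf1_\Omega F(t-\tau,\Xi_\tau)
 e^{iS(z)}\mathcal E(z)\big]
\]
is entire, because $\Xi$ is bounded on $\Omega$ and $\mathcal N$ has all
exponential moments. For real $z$ we have
$\E\,\mathcal E(z)^2\leq e^{C_1z^2/\tau}$. Fix $0<\delta\leq1/10$ with
$C_1\delta^2\leq c_2/2$ and $C_1\delta\leq c_3:=c_1^2/4$.
Cauchy--Schwarz and \eqref{eq:deformed} give
\begin{equation}\label{eq:real}
|\mathcal H(z)-F(t,\xi)|\leq Ce^{-c_2/(4\tau)}
\qquad(-\delta\leq z\leq\delta).
\end{equation}

\emph{Step 3: complex deformations.}
On $\Omega$, for complex $|z|\leq\delta$,
\[
|Ee^{zk(u)E}\Xi_u-Re|
\leq\tfrac{11}{10}(\exp(1/10)-1)R+\tfrac1{10}R\leq R/4.
\]
With \eqref{eq:direction}, this gives
\[
\re S'(z)=\int_Ik(u)\re\big(b(u)\cdot Ee^{zk(u)E}\Xi_u\big)\dd u
\geq\frac{\beta R}2\cdot\frac{|I|}2\geq\frac{c_3}\tau.
\]
Let $z=x+iy$ with $|z|\leq\delta$ and $y\geq0$. Since $S(x)$ is real,
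$\operatorname{Im}S(z)\geq c_3y/\tau$. Moreover,
$|\mathcal E(z)|=\mathcal E(x)e^{y^2\mathcal V/2}$ and
$\E\,\mathcal E(x)=1$. Consequently
\begin{equation}\label{eq:complex}
|\mathcal H(z)|\leq\exp\Big(\frac{-c_3y+C_1y^2/2}\tau\Big)
\leq e^{-c_3y/(2\tau)}.
\end{equation}
Thus $\mathcal H-F(t,\xi)$ is bounded by $2$ on the upper half-disc and
satisfies \eqref{eq:real} on its diameter. The two-constants theorem
gives $|\mathcal H(i\delta/2)-F(t,\xi)|\leq Ce^{-c/\tau}$. Adding
\eqref{eq:complex} at $z=i\delta/2$ proves the claim.
\end{proof}

\subsection{Optimality by Mellin moments}

\begin{proposition}[No better index]\label{prop:lower}
Suppose that $\rho$ is bounded in $\G^s$ on a measurable set
$I\subset(0,\infty)$, and let $t_0\in I$ be a density point of $I$. If
$|m'(t)|\leq C|t-t_0|^{j-1}$ near $t_0$ for an integer $j\geq1$, then
$s\geq j+1$.
\end{proposition}

\begin{proof}
Suppose not, and fix $s<s_1<s_2<j+1$. For a large real number $n$, put
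\[
\nu=\frac{\sigma^2n^2}2,\qquad
\tau=\frac{2(s_1+1)n\log n}\nu,\qquad
J=\Big\lceil\frac{(s_1+1)n}{s_2-s_1}\Big\rceil,\qquad t_1=t_0+\tau.
\]
Since $\tau$ is a constant times $(\log n)/n$, the number
$\beta=\max_{[t_0,t_1]}|m'|$ satisfies
\begin{equation}\label{eq:slow}
2\beta/\nu\leq n^{-s_2}\qquad\text{for large }n.
\end{equation}

\emph{Step 1: bounds on the moments.}
For $\re z\geq0$ and $\theta\in S^{d-1}$, set
\[
M_z(t,\theta)=\int_0^\infty r^{z+d-1}F(t,r\theta)\dd r,
\qquad\text{so that}\quad|M_z|\leq1+K_{\re z+d+1}(t).
\]
On $I$ we have $K_q\leq(Cq^s)^q$ for $q\geq1$. Since $t_0\in I$ is a
density point, every $t\in[t_0,t_1]$ has a point of $I\cap[t_0,t]$ within
distance $o(\tau)$, uniformly in $t$. For $n\leq q\leq n+J+d+1$,
\eqref{eq:propagation} then gives
$K_q(t)\leq e^{q^2o(\tau)}(Cq^s)^q=n^{(s+o(1))q}$. Hence, for large $n$,
\begin{equation}\label{eq:mellin-bound}
\|M_{n+k}(t)\|_{L^2(S^{d-1})}\leq n^{s_1(n+k)}
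\qquad(t_0\leq t\leq t_1,\ k=0,\ldots,J).
\end{equation}

\emph{Step 2: solving the moment hierarchy backward.}
If $Y$ is a spherical harmonic of degree $\ell$, then
$|\xi|^zY(\xi/|\xi|)$ is an eigenfunction of $L_0^*$ on $\xi\neq0$, with
eigenvalue
\[
\frac{\sigma^2}2(z+2-\ell)(z+d+\ell)+\lambda(z+d).
\]
This includes $d=1$, where $\ell\in\{0,1\}$. For $z=n+k$ and
$\ell\leq k$, the eigenvalue is at least $\nu$. We may test
\eqref{eq:fourier} with these functions on $[t_0,t_1]$. Indeed, $F$ is
continuous and decays faster than every power, uniformly in $t$, so the
errors from cutoffs in $\log|\xi|$ tend to zero.

Let $\Pi_k$ be the projection onto harmonics of degree at most $k$.
Multiplication by $m'\cdot\theta$ changes the degree by at most one.
We obtain
\[
\partial_t\Pi_kM_{n+k}=\Lambda_k\Pi_kM_{n+k}
+i\,\Pi_k\big(m'\cdot\theta\;\Pi_{k+1}M_{n+k+1}\big),
\]
where $\Lambda_k$ is self-adjoint and $\Lambda_k\geq\nu$. Put
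$a_k(t)=\|\Pi_kM_{n+k}(t)\|_{L^2}$. Duhamel's formula, taken backward
from $t_1$, gives
\[
a_k(t)\leq e^{-\nu(t_1-t)}a_k(t_1)
+\beta\int_t^{t_1}e^{-\nu(u-t)}a_{k+1}(u)\dd u.
\]
After $J$ iterations,
\[
a_0(t_0)\leq e^{-\nu\tau}\sum_{k<J}\frac{(\beta\tau)^k}{k!}a_k(t_1)
+(\beta/\nu)^J\max_{[t_0,t_1]}a_J.
\]
Use $\tau^k/k!\leq(2/\nu)^ke^{\nu\tau/2}$, together with \eqref{eq:slow}
and \eqref{eq:mellin-bound}. By the choice of $\tau$ and $J$,
\begin{equation}\label{eq:tiny}
a_0(t_0)\leq n^{s_1n}\Big(e^{-\nu\tau/2}\sum_{k\geq0}n^{-(s_2-s_1)k}
+n^{-(s_2-s_1)J}\Big)\leq3n^{-n}.
\end{equation}

\emph{Step 3: the contradiction.}
The function $M(z)=\int_{S^{d-1}}M_z(t_0,\theta)\dd\theta$ is holomorphic
on a neighborhood of $\re z\geq0$. It satisfies
$|M(x+iy)|\leq\exp(C(1+x)\log(2+x))$. By \eqref{eq:tiny},
$|M(n)|\leq Cn^{-n}$ for all large real $n$. For each $a>0$, the function
$e^{az}M(z)$ is therefore bounded on the imaginary axis and on the
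positive real axis. The Phragm\'en--Lindel\"of theorem in each quadrant
shows that it is bounded in the half-plane. It is then bounded by
$\sup_y|M(iy)|$, which does not depend on $a$. Letting $a\to\infty$ gives
$M=0$. By injectivity of the Mellin transform,
$\int_{S^{d-1}}F(t_0,r\theta)\dd\theta=0$ for every $r>0$. This
contradicts continuity and $F(t_0,0)=1$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) consists of Theorem~\ref{thm:global} and
Proposition~\ref{prop:unique} below.

Suppose that $m$ is almost everywhere constant on some interval
$(0,t_1)$. By Proposition~\ref{prop:wait}, it is constant on
$(0,\infty)$. Away from the center the equation is then locally uniformly
parabolic with smooth coefficients, which gives (S). Otherwise,
Propositions~\ref{prop:smooth} and~\ref{prop:stop} give (M). This proves
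(ii).

In case (M), the open set $\{m'\neq0\}$ is dense.
Proposition~\ref{prop:upper} gives the implication from right to left in
\eqref{eq:index}. For the other implication, apply
Proposition~\ref{prop:lower} with each finite $j\leq j(t_0)$. Finally,
for rational $s\in[1,2)$ and integer $k\geq1$, consider the set
\[
\{t>0:|\widehat\rho_t(\xi)|\leq k\exp(-|\xi|^{1/s}/k)
\text{ for all }\xi\}.
\]
It is closed in $(0,\infty)$. By Proposition~\ref{prop:lower} with $j=1$,
none of its points is a density point, so it has measure zero. The
countable union of these sets contains every time at which
$\rho_t\in\G^s$ for some $s<2$.
\end{proof}

\appendix

\section{Global existence and uniqueness in Theorem~\ref{thm:main}}
\label{sec:existence}

This appendix uses only Assumption~\ref{ass:main} and the linear
estimates in Lemmas~\ref{lem:kernel}--\ref{lem:apriori}.

\subsection{Compactness and local existence}

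\begin{lemma}[Approximate solutions]\label{lem:compact}
Let $m_n$ be uniformly bounded on $[0,T]$, and let
$0\leq\delta_n\leq\varepsilon_n\to0$. Suppose that
$m_n(t)=\M(\rho^{m_n}_{t-\delta_n})$ for $\varepsilon_n<t\leq T$. Then a
subsequence converges in $L^2(0,T)$ to the consensus trajectory of a weak
solution.
\end{lemma}

\begin{proof}
The functions $t\mapsto\min_x\|x-m_n\|_t^2$ are nondecreasing and
uniformly Lipschitz. Along a subsequence they converge uniformly. Let
$[0,t_*]$ be the zero set of the limit. After a further extraction,
$m_n$ converges in $L^2(0,t_*)$ to a constant $c$.

On a compact subset of $(t_*,T]$, Lemma~\ref{lem:apriori} shows that the
curves $\rho^{m_n}$ are uniformly bounded and Lipschitz in $\Y$ for large
$n$. The same then holds for $\M(\rho^{m_n})$ and for $m_n$. By
Arzel\`a--Ascoli we may assume that $m_n\to m$ in $L^2(0,T)$ and
pointwise on $(t_*,T]$. By \eqref{eq:moments},
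$\rho^{m_n}_t\to\rho^m_t$ narrowly. For $t>t_*$, the bounds in $\Y$ make
this convergence pointwise, with majorant $C\Theta$. Hence
$m(t)=\M(\rho^m_t)$ for $t>t_*$.

On compact subsets of $(0,t_*)$, the functions
\[
\int g_c\dd\rho^{m_n}_t=B(\rho^{m_n}_t)\big(m_n(t+\delta_n)-c\big)
\]
tend to zero in $L^2$. By Lemma~\ref{lem:apriori}(b), they also tend to
$\int g_c\dd\rho^c_t$. Thus $\M(\rho^m_t)=c=m(t)$ for almost every
$t<t_*$.
\end{proof}

Local existence follows by Tonelli's delay method. By
Lemma~\ref{lem:apriori}(a), there is $K\geq1$ such that
$|\M(\rho^m_t)|\leq K$ whenever $t\leq1$ and $\|m\|_t\leq1$. Put
$T=K^{-2}$. Define $m_n=0$ on $[0,1/n]$, and then successively
$m_n(t)=\M(\rho^{m_n}_{t-1/n})$. By induction $|m_n|\leq K$ on $[0,T]$,
and Lemma~\ref{lem:compact} applies.

\subsection{Global existence}

\begin{theorem}\label{thm:global}
Every local weak solution extends to a global one.
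\end{theorem}

\begin{proof}
By Zorn's lemma there is a maximal extension, defined on $[0,S)$.
Suppose that $S<\infty$, and put $Q(t)=\|m\|_t$. If $Q$ stays bounded,
then $\rho^m_S\in\Pp_p$ is defined, and local existence extends the
solution. Thus $Q(t)\to\infty$ as $t\uparrow S$. By restarting at a later
time, we may assume that $S\leq1$ and that the kernels of
Lemma~\ref{lem:kernel} satisfy $q\geq c_0>0$ on $|z|\leq5$ for $t\leq S$.

Take $t$ close to $S$. We have $r_x\leq Q+|x|$. If $|x|\leq Q/2$, then
$r_x\geq Q/2$. If $|x|>Q/2$, then
$r_x\geq|x|\sqrt{S/2}-Q(S/2)\geq|x|\sqrt S/2$. So $r_x$ is comparable to
$Q+|x|$, uniformly in $x$ and $t$. Also
$\rho_0(|x|\leq Q/2)\geq1/2$. Formula \eqref{eq:density} gives
\begin{equation}\label{eq:twosided}
cQ^{-d}\mathbf1_{|v|\leq2Q}\leq\rho_t(v)
\leq C\int(Q+|x|)^{-d}\Big\langle\frac v{Q+|x|}\Big\rangle^{-N}\dd\rho_0(x).
\end{equation}

For integers $k\geq0$, put
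\[
\psi_k=2^{k(1-p-d)}\int_{2^k\leq|v|<2^{k+1}}w\dd v.
\]
This sequence is positive and bounded. Hence there are infinitely many
$n$ with $\sup_{k\geq n}\psi_k\leq2\psi_n$. Take a large such $n$ and a
time at which $2^n\leq Q\leq2^{n+1}$. The lower bound in
\eqref{eq:twosided} gives $B(\rho_t)\geq c\psi_nQ^{p-1}$. The upper bound
and $N>p+d$ give
\begin{align*}
\int_{|v|\geq2^n}|v|w\dd\rho_t
&\leq C\psi_n\int\sum_{k\geq n}\frac{2^{k(p+d)}}{(Q+|x|)^d}
 \Big\langle\frac{2^k}{Q+|x|}\Big\rangle^{-N}\dd\rho_0(x)\\
&\leq C\psi_n\int(Q+|x|)^p\dd\rho_0(x)\leq C\psi_nQ^p.
\end{align*}
The region $|v|<2^n$ contributes at most $QB(\rho_t)$ to $|A(\rho_t)|$.
Therefore $|m|\leq CQ$, and so $(Q^2)'\leq CQ^2$, with $C$ independent of
$n$. Each of these infinitely many intervals $[2^n,2^{n+1}]$ takes $Q$ a
time at least $(\log4)/C$ to cross. This contradicts $S<\infty$.
\end{proof}

\subsection{Uniqueness}

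\begin{proposition}\label{prop:unique}
If $\rho_0$-almost every point is a Lebesgue point of $f$, then the weak
solution is unique and $m$ is continuous at $t=0$.
\end{proposition}

\begin{proof}
Since $f$ is locally bounded, a Lebesgue point $x$ of $f$ is one of $w$.
At such a point $\osc(w;x,R)\to0$ as $R\to0$. By \eqref{eq:density},
$\E w(X^x_t)\to w(x)$ and $\E[X^x_tw(X^x_t)]\to xw(x)$ as $t\to0$.
Dominated convergence gives continuity of $m$ at zero.

Let $m,\widetilde m$ belong to two different solutions, and put
$D(t)=\|m-\widetilde m\|_t$. Consider the last time at which $D$
vanishes. By \eqref{eq:density}, the common law at that time is the sum
of an absolutely continuous measure and a measure dominated by $\rho_0$.
It thus satisfies the hypothesis. Restarting there, we may assume that
$D(t)>0$ for all $t>0$. Let $|m|,|\widetilde m|\leq K_0$ near $t=0$,
where $K_0\geq1$, and let $K\geq2K_0$. Below, $C$ does not depend on $K$.

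We have
$B(\widetilde\rho_t)(\widetilde m(t)-m(t))
=\int g_{m(t)}\dd(\widetilde\rho_t-\rho_t)$.
Lemma~\ref{lem:stability} therefore gives
\[
|\widetilde m(t)-m(t)|\leq CD\int\frac{\osc(g_{m(t)};x,R_x)}{R_x}\dd\rho_0(x),
\qquad R_x^2=\|x-m\|_t^2+D^2.
\]
For $|x|>K$ we have $R_x\geq K\sqrt t/2$, and the oscillation is at most
$C\jb x^p$. For $|x|\leq K$ we have $R_x\leq C_K\sqrt t$ and
\[
\osc(g_{m(t)};x,R_x)\leq|x-m(t)|\osc(w;x,C_K\sqrt t)+C_KR_x.
\]
Put $\varepsilon_K(t)=\int_{|x|\leq K}\osc(w;x,C_K\sqrt t)^2\dd\rho_0(x)$,
which tends to zero with $t$. Now apply Cauchy--Schwarz and use
$|x-m(t)|^2\leq(R_x^2)'$. For almost every small $t$,
\[
(\log D^2)'\leq C_K+\frac C{K^2t}
+C\varepsilon_K(t)\int_{|x|\leq K}(\log R_x^2)'\dd\rho_0(x).
\]
Choose $K$ with $C/K^2\leq1/4$. Then choose $t_0$ with
$C\varepsilon_K\leq1/4$ on $(0,t_0]$. Integrate over $[s,t_0]$, using
that $R_x$ is nondecreasing and $D\leq R_x\leq C_K$. With a constant $C'$
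independent of $s$, we obtain
\[
\log\frac1{D(s)^2}\leq C'+\frac14\log\frac1s+\frac14\log\frac1{D(s)^2}.
\]
Since $D(s)^2\leq4K_0^2s$, this fails as $s\to0$.
\end{proof}

\section{An obstruction to uniqueness for discontinuous objectives}
\label{sec:counter}

\begin{theorem}[Nonuniqueness]
Let $d\geq2$, and let $\rho_0$ be the uniform law on
$\mathcal A=\{\pm e_1,\pm\sqrt2e_2\}$. There is a bounded Borel function
$f$, smooth outside $\mathcal A$, for which \eqref{eq:cbo} has at least
two global weak solutions.
\end{theorem}

\begin{proof}
We make $w$ periodic in the logarithm of the distance to each atom, in
such a way that the symmetric solution is unstable at every small scale.

\emph{Step 1: the weight.}
Let $P:(0,\infty)\to(0,\infty)$ be smooth, with $P(\kappa a)=P(a)$ for
some $\kappa>1$. The mean of $P(|z|^2/(2\sigma^2))$ under the centered
Gaussian law with covariance $\sigma^2tI_d$ is
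\[
\Phi(t)=c_d\int_0^\infty P(a)\varphi(t/a)\frac{\mathrm da}a,\qquad
\varphi(t)=t^{-d/2}e^{-1/t}.
\]
It satisfies $\Phi(\kappa t)=\Phi(t)$. We claim that $\kappa$ and $P$ can
be chosen so that
\begin{equation}\label{eq:unstable}
\Gamma:=\int_1^\kappa\frac{-2\Phi'(t)}{\Phi(t)+\Phi(2t)}\dd t>\log\kappa.
\end{equation}
Letting $P$ concentrate at the powers of $\kappa$, we can approximate
$\sum_{k\in\mathbb Z}\varphi(\kappa^kt)$ in $C^1_{\rm loc}$. It suffices
to verify \eqref{eq:unstable} with this sum in place of $\Phi$. Since
$-\varphi'=(d/(2t)-t^{-2})\varphi$, unfolding the sum gives
\[
\Gamma=d\int_1^\kappa\frac{\Phi(t)}{\Phi(t)+\Phi(2t)}\frac{\mathrm dt}t
-2\int_0^\infty\frac{\varphi(t)}{\Phi(t)+\Phi(2t)}\frac{\mathrm dt}{t^2}.
\]
As $\Phi(2t)\geq\varphi(2t)$, the last integral is at most $2^{d/2+1}$.
For $t=\kappa^a$ with fixed $0<a<1$, the term $k=0$ dominates as
$\kappa\to\infty$, so $\Phi(2t)/\Phi(t)\to2^{-d/2}$. By dominated
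convergence, $\Gamma/\log\kappa\to d/(1+2^{-d/2})\geq4/3$. This proves
the claim.

Take a smooth radial cutoff $0\leq\chi\leq1$, supported in $|z|<1/2$ and
equal to one near zero. Set $w=1$ on $\mathcal A$, and elsewhere
\[
w(v)=1+\sum_{x\in\mathcal A}\chi(v-x)
\big(P(|v-x|^2/(2\sigma^2))-1\big).
\]
Then $f=-\alpha^{-1}\log w$ is bounded and even in each coordinate. By
symmetry, $m=0$ gives a global solution.

\emph{Step 2: a reduced system.}
If $m=\mu e_1$, the values of $\|x-m\|_t^2$ at $x=e_1,-e_1,\pm\sqrt2e_2$
form a vector $V=(V_+,V_-,V_0)$ with
\[
V'=\mathbf b(\mu):=\big((1-\mu)^2,(1+\mu)^2,2+\mu^2\big).
\]
Define
\[
\mu_0(V)=\frac{\Phi(V_+)-\Phi(V_-)}{\Phi(V_+)+\Phi(V_-)+2\Phi(V_0)},
\qquad u=V_--V_+.
\]
We have $|\mu_0|\leq1-2\eta$ for some $0<\eta<1/2$. Put
$\mathcal K=[\eta^2,4]^3$, so that $\mathbf b(\mu)\in\mathcal K$ whenever
$|\mu|\leq1-\eta$.

Consider $V'=\mathbf b(\mu_0(V))$ with $V(1)\in\mathcal K$. Then
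$V(t)\in t\mathcal K$ for $t\geq1$, and $u'=4\mu_0(V)=a(V)u$. Here $a$ is
smooth and
\[
a(\kappa V)=\kappa^{-1}a(V),\qquad
a(t,t,2t)=\frac{-2\Phi'(t)}{\Phi(t)+\Phi(2t)}.
\]
In particular $|\nabla a|\leq Ct^{-2}$ on $t\mathcal K$. If $u(1)=0$,
then $V(t)=(t,t,2t)+O(1)$, and so
$\int_1^{\kappa^n}a(V)\dd t=n\Gamma+O(1)$, uniformly in $V(1)$. By
\eqref{eq:unstable} we can fix $T=\kappa^n$ such that the multiplier
\[
T^{-1}\exp\int_1^Ta(V(t))\dd t
\]
exceeds $2$ whenever $u(1)=0$. As a function of $V(1)$, the multiplier is
continuous and positive on $\mathcal K$. It therefore exceeds $2$ for
small $|u(1)|$ and has a positive minimum. Hence there is
$0<\delta<1$ such that $u(1)\geq\delta$ implies $u(T)\geq2\delta T$.

Gronwall's inequality and the invariance under
$(t,V)\mapsto(\kappa t,\kappa V)$ now give $0<\varepsilon<\eta$ with the
following property. Let $s$ be a power of $T$, and suppose that
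$V'=\mathbf b(\mu)$ and $|\mu-\mu_0(V)|\leq\varepsilon$ almost everywhere
on $[s,Ts]$. Then
\begin{equation}\label{eq:trap}
V(s)\in s\mathcal K,\ \ u(s)\geq\delta s
\quad\Longrightarrow\quad
V(Ts)\in Ts\mathcal K,\ \ u(Ts)\geq\delta Ts.
\end{equation}

\emph{Step 3: the second solution.}
Put $t_k=T^{-k}$ and $m_k=e_1/2$ on $[0,t_k]$. The law
$\rho^{m_k}_{t_k}$ has a density. For $t>t_k$, let $m_k$ be the consensus
point of the unique global solution that starts from this law at time
$t_k$. By uniqueness and reflection symmetry, $m_k=\mu_ke_1$. Since $w$
is bounded above and below, \eqref{eq:moments} gives
$|m_k(t)|\leq C(1+\|m_k\|_t)$ on $[0,1]$. By Gronwall's inequality, the
$m_k$ are uniformly bounded there.

For $x\in\mathcal A$, Lemma~\ref{lem:kernel} and \eqref{eq:density} give
\[
\E w(X^x_t)=\Phi(r_x^2)+o(1),\qquad
\E[(X^x_t-x)w(X^x_t)]=o(1)
\]
as $t\to0$, uniformly in $k$. Let $V$ be the vector associated with
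$m_k$. There is thus an index $k_0$ such that
$|\mu_k-\mu_0(V)|\leq\varepsilon$ on $(t_k,t_{k_0}]$ for all $k>k_0$. At
time $t_k$ we have $V=t_k\mathbf b(1/2)\in t_k\mathcal K$ and $u=2t_k$.
Iterating \eqref{eq:trap} yields
\[
4\int_0^{t_{k_0}}\mu_k\dd t=u(t_{k_0})\geq\delta t_{k_0}.
\]
By Lemma~\ref{lem:compact}, a subsequence of $m_k$ converges in
$L^2(0,1)$ to the consensus trajectory of a solution with initial value
$\rho_0$. The last inequality shows that this trajectory is not zero.
Theorem~\ref{thm:global} extends the solution to all times.
\end{proof}

\end{document}
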